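\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathfrak F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\wL}{\widetilde L}
\newcommand{\wT}{\widetilde T}
\newcommand{\ee}{\mathbf e}

\title{Ballisticity conditions for random walks in strong mixing
environments: a proof on a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerra, Valle and Vares proved that, for a uniformly elliptic random walk in a
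strong mixing environment on $\Z^d$, $d\ge2$, the conditions $(T^\gamma)$ and
$(T')$, the polynomial condition and the effective criterion are equivalent. We
give a short, self-contained proof without multiscale renormalization. A
deterministic inequality bounds the quenched backtracking probability by
products of exit ratios along chains of boxes of one fixed size, and a Peierls
estimate bounds these products. The argument yields exponential decay, so
condition $(T)$ joins the equivalence. We also derive the invariance principle
of the same authors, without their restriction on the mixing rate.
\end{abstract}

\section{Introduction}

A ballisticity condition for a random walk in random environment (RWRE)
prescribes how unlikely it is that the walk leaves a large slab on the wrong
side. For i.i.d.\ environments, Sznitman \cite{Sz01,Sz02} introduced the
conditions $(T)$, $(T^\gamma)$ and $(T')$, and an effective criterion equivalent
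to $(T')$. Berger, Drewitz and Ram\'{\i}rez \cite{BDR14} showed that polynomial
decay of high enough degree implies $(T')$. Guerra and Ram\'{\i}rez \cite{GR20}
showed that $(T')$ implies $(T)$. The recent proof that directional transience
implies $(T)$ in the i.i.d.\ case \cite{RRSW26}, which builds on \cite{OAI26},
also passes through the polynomial condition.

Guerra, Valle and Vares \cite{GVV19} extended the results of \cite{Sz02,BDR14}
to strong mixing environments. Their proof has three stages. A renormalization
scheme improves polynomial decay to superpolynomial decay, an atypical quenched
estimate then gives the effective criterion, and a second renormalization scheme
leads to $(T')$. A later preprint of Guerra \cite{Gue20} starts from a weaker
box condition and again argues by induction on scales. The purpose of this
article is to replace all three stages by one argument on one scale.

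We begin with the model. Fix $d\ge2$ and $\kappa\in(0,1/(4d))$. An environment
$\omega=(\omega_x)_{x\in\Z^d}$ assigns to each site a probability vector
$\omega_x=(\omega(x,e))_{|e|_1=1}$ with entries at least $2\kappa$. Its law
$\PP$ is stationary and ergodic under lattice shifts, and
$\FF_A=\sigma(\omega_x:x\in A)$. Under the \emph{quenched law} $P_{x,\omega}$,
the Markov chain $(X_n)$ starts at $x$ and jumps from $y$ to $y+e$ with
probability $\omega(y,e)$. The \emph{annealed law} is
$P_x=\PP\otimes P_{x,\omega}$. We write $d_1$ for the $\ell^1$-distance,
$\partial A$ for the outer vertex boundary of $A\subset\Z^d$, and
\[
T_A=\inf\{n:X_n\notin A\},\qquad T^\ell_t=\inf\{n:X_n\cdot\ell\ge t\},\qquad
\wT^\ell_t=\inf\{n:X_n\cdot\ell\le t\}.
\]
The following mixing condition, due to Guo \cite{Guo14}, is assumed throughout.

\begin{definition}
Let $r\ge1$ and $C,g>0$. Condition \textbf{(SMG)}$_{C,g}$ holds if, for every
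finite $V\subset\Z^d$, the conditional law of $(\omega_x)_{x\in V}$ given
$\FF_{V^c}$ depends only on the sites within distance $r$ of $V$, and
\begin{equation}\label{smg}
\frac{d\PP[(\omega_x)_{x\in\Delta}\in\cdot\mid\eta]}
{d\PP[(\omega_x)_{x\in\Delta}\in\cdot\mid\eta']}
\le\exp\Big(C\sum_{x\in\Delta,\,y\in A}e^{-g|x-y|_1}\Big)
\end{equation}
for all $\Delta\subset V$ with $d_1(\Delta,V^c)\ge r$, all $A\subset V^c$, and
almost all configurations $\eta,\eta'$ on $V^c$ that agree off $A$.
\end{definition}

\begin{definition}
Let $\ell\in\mathbb S^{d-1}$, $\gamma\in(0,1]$ and $J>0$. Conditions
$(T^\gamma)|\ell$ and $(P^*_J)|\ell$ require, respectively, that
\[
\limsup_{L\to\infty}L^{-\gamma}\ln P_0[\wT^{\ell'}_{-bL}<T^{\ell'}_L]<0
\qquad\text{and}\qquad
\lim_{L\to\infty}L^JP_0[\wT^{\ell'}_{-bL}<T^{\ell'}_L]=0,
\]
for all $\ell'$ in a neighborhood of $\ell$ in $\mathbb S^{d-1}$ and all $b>0$.
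Condition $(T)|\ell$ is $(T^1)|\ell$, and $(T')|\ell$ means $(T^\gamma)|\ell$
for every $\gamma\in(0,1)$.
\end{definition}

Given a rotation $R$ with $R(e_1)=\ell$, put
$|x|_\perp=\max_{2\le j\le d}|x\cdot R(e_j)|$. Our boxes and their frontal
boundaries are
\begin{equation}\label{box}
\begin{split}
B&=\{x\in\Z^d:\ -(L-2)<x\cdot\ell<L+2,\ |x|_\perp<\wL\},\\
\partial^+B&=\{x\in\partial B:\ x\cdot\ell\ge L+2,\ |x|_\perp<\wL\}.
\end{split}
\end{equation}
For $y\in\Z^d$ set
\[
p(y)=P_{y,\omega}[X_{T_{y+B}}\in y+\partial^+B],\qquad q(y)=1-p(y),\qquad
\rho(y)=q(y)/p(y).
\]
These variables are $\FF_{y+B}$-measurable. We omit $y$ when $y=0$.

\begin{definition}\label{defEC}
The \emph{effective criterion} $(EC)|\ell$, with constants $C'$ and $C''$, holds
if
\[
C'\,\wL^{d-1}L^{4(d-1)+1}\,\EE[\rho^a]<1
\]
for some $a\in(0,1]$ and some box \eqref{box} with $C''<L<\wL<L^4$.
\end{definition}

As in \cite{GVV19}, the two constants are supplied by the proof. Here any
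$C'\ge c_1\ln^d(1/\kappa)$ and any $C''\ge c_2$ will do, where $c_1=c_1(d)$ and
$c_2=c_2(d,r,C,g)$ come from Proposition \ref{criterion}.

\begin{theorem}\label{main1}
Assume \textbf{\textup{(SMG)}}$_{C,g}$. Let $\ell\in\mathbb S^{d-1}$,
$\gamma\in(0,1)$ and $J\ge3d-1$. Then the conditions
\[
(T)|\ell,\qquad (T')|\ell,\qquad (T^\gamma)|\ell,\qquad (P^*_J)|\ell,\qquad
(EC)|\ell
\]
are equivalent.
\end{theorem}

\begin{remark}
The main theorem of \cite{GVV19} is the equivalence of the last four conditions
for $J>9d$. Their equivalence with $(T)|\ell$ is left open there. We have not
optimized the degree. The preprint \cite{Gue20} states that degree $d-1$
suffices for $(T')|\ell$ under a related mixing condition, and for $(T)|\ell$ in
the i.i.d.\ case.
\end{remark}

\begin{theorem}\label{main2}
Assume \textbf{\textup{(SMG)}}$_{C,g}$ and one of the conditions of Theorem
\ref{main1}. There is a deterministic $v$ with $v\cdot\ell>0$ such that, under
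$P_0$, the processes $t\mapsto(X_{\lfloor nt\rfloor}-ntv)/\sqrt n$ converge in
law, for the topology of locally uniform convergence, to a Brownian motion with
a deterministic non-degenerate covariance matrix.
\end{theorem}

This was proved in \cite{GVV19} for $g>2\ln(1/\kappa)$, and earlier in
\cite{Gue19} under $(T)|\ell$ for $g>18\ln(1/\kappa)$. Here $g>0$ is arbitrary.

Section \ref{secprel} collects three elementary facts. Section \ref{seccrit}
proves a finite-box criterion for exponential decay, and Section \ref{secmain}
deduces Theorem \ref{main1}. These sections use no result from the RWRE
literature. Section \ref{secclt} proves Theorem \ref{main2} and is not needed
for Theorem \ref{main1}.

\medskip
\noindent\emph{Overview of the proofs}

For a walk on $\Z$ with left-to-right odds $\rho(x)$, a harmonic function
satisfies
\[
u(x)-u(x+1)=\rho(x)\,\big(u(x-1)-u(x)\big).
\]
Iterating this identity expresses backtracking probabilities through products of
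the $\rho(x)$. Sznitman \cite{Sz02} transfers the computation to $\Z^d$ by
taking the worst ratio in each layer orthogonal to $\ell$. A very wide layer is
likely to contain a bad box, so his estimate must be repeated on a growing
sequence of scales.

We maximize $u$ over \emph{cones} instead, and use only the ratio at the point
where the maximum is attained. The one-dimensional identity survives as the
inequality \eqref{step}. Successive maximizers form a well-separated chain whose
length is at most proportional to the number of its points. A union bound shows
that no such chain meets many bad boxes. The geometry of these chains resembles
that of the paths used in Lipschitz percolation \cite{DDGHS10}, and counting
only their bad points is a device familiar from greedy lattice animals
\cite{CGGK93}.

For Theorem \ref{main2} we use the forced steps and cone times of Comets and
Zeitouni \cite{CZ04}. As in \cite{CZ05,Guo14}, the pieces of the walk between
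such times have exponentially fading memory. We group them into independent
pieces, following the idea of Lalley \cite{La86} and Berbee \cite{Be87}. To
control traps we combine Zerner's Lyapunov exponents \cite{Ze98} with Sznitman's
strategy of parallel escape routes \cite{Sz00}.

\section{Preliminaries}\label{secprel}

\subsection{Decoupling}

\begin{lemma}\label{mix}
Let $A,A'\subset\Z^d$ be finite and disjoint, let $d_1(\Delta,A\cup A')\ge r$,
and put $\Sigma=C\sum_{x\in\Delta,y\in A}e^{-g|x-y|_1}$. For every bounded
$\FF_\Delta$-measurable $f\ge0$, almost surely
\[
e^{-\Sigma}\,\EE[f\mid\FF_{A'}]\le\EE[f\mid\FF_{A\cup A'}]\le
e^{\Sigma}\,\EE[f\mid\FF_{A'}].
\]
\end{lemma}

\begin{proof}
By a monotone class argument we may take $\Delta$ finite. Let $W$ be a large
cube. Apply \eqref{smg} with $V=W\setminus(A\cup A')$ to configurations that
agree on $A'$, and average over one of them given its values on $A'$. This shows
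that $\EE[f\mid\FF_{V^c}]$ and $\EE[f\mid\FF_{A'}]$ differ by a factor at most
$e^{\Sigma+o(1)}$ as $W\uparrow\Z^d$. Condition on $\FF_{A\cup A'}$ and pass to
the limit.
\end{proof}

Take $A'=\emptyset$ and use induction. For events $E_i\in\FF_{\Delta_i}$, where
the sets $\Delta_i$ are at mutual distance at least $t\ge r$, we obtain
\begin{equation}\label{product}
\PP[E_1\cap\dots\cap E_k]\le\prod_{i=1}^k2\,\PP[E_i]
\qquad\text{provided that}\qquad
C\max_i|\Delta_i|\sum_{|z|_1\ge t}e^{-g|z|_1}\le\ln2 .
\end{equation}

\subsection{Ellipticity}

Let $\wL\ge L\ge3+\sqrt d$ and $\lambda=2\sqrt d\ln(1/\kappa)$. There is a
nearest-neighbor path from $0$, monotone in each coordinate, that follows the
ray $\R_+\ell$ within Euclidean distance $\sqrt d$. It leaves $B$ through
$\partial^+B$ after at most $\sqrt d(L+3+\sqrt d)\le2\sqrt dL$ steps. Hence, for
all $y$ and $\omega$,
\begin{equation}\label{ell}
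\rho(y)\le1/p(y)\le(2\kappa)^{-2\sqrt dL}\le e^{\lambda L-2}.
\end{equation}

\subsection{From slabs to boxes}

For $\alpha\in(0,1]$ let $\mathcal D_\alpha$ consist of the $2(d-1)$ directions
$(\ell\pm\alpha R(e_j))/\sqrt{1+\alpha^2}$, $2\le j\le d$, and put
\begin{equation}\label{h}
h_\alpha(x)=x\cdot\ell-\alpha|x|_\perp
=\sqrt{1+\alpha^2}\,\min_{\ell'\in\mathcal D_\alpha}x\cdot\ell'.
\end{equation}

\begin{lemma}\label{slab}
If $L\ge7$ and $\wL=3L/\alpha$, then
$\EE[q]\le\sum_{\ell'\in\mathcal D_\alpha}P_0[\wT^{\ell'}_{-L/2}<T^{\ell'}_{5L}]$.
\end{lemma}

\begin{proof}
On $B\cup\partial B$ we have $x\cdot\ell<L+3$ and $\alpha|x|_\perp<3L+1$, so
$x\cdot\ell'<5L$ for all $\ell'\in\mathcal D_\alpha$. A point
$x\in\partial B\setminus\partial^+B$ has $x\cdot\ell\le2-L$ or
$\alpha|x|_\perp\ge3L$. In either case $h_\alpha(x)\le2-L$, so
$x\cdot\ell'\le(2-L)/\sqrt2\le-L/2$ for some $\ell'\in\mathcal D_\alpha$.
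\end{proof}

\section{An effective criterion for exponential decay}\label{seccrit}

\begin{proposition}\label{criterion}
There are $c_1=c_1(d)$ and $c_2=c_2(d,r,C,g)$ with the following property.
Suppose that some box \eqref{box} with $c_2\le L\le\wL\le L^4$ satisfies
\begin{equation}\label{seed}
c_1\ln^d(1/\kappa)\,\wL^{d-1}L^{2d}\,\EE[q]\le1 .
\end{equation}
Then there is $c>0$ such that $P_0[\wT^{\ell'}_{-M}<\infty]\le e^{-cM}$ for all
$\ell'$ in a neighborhood of $\ell$ and all large $M$. In particular,
$(T)|\ell$ holds.
\end{proposition}

The box stays fixed throughout this section. Define a norm and a convex cone by
\[
\|x\|=\max\Big\{|x\cdot\ell|,\ \frac{|x|_\perp}{2\wL}\Big\},\qquad
\cC=\Big\{x\in\R^d:\ x\cdot\ell\ge\frac{|x|_\perp}{2\wL}\Big\}.
\]
Points of $B\cup\partial B$ have $x\cdot\ell>1-L$ and $|x|_\perp<2\wL$, so
\begin{equation}\label{incl}
\partial^+B\subset L\ell+\cC,\qquad B\cup\partial B\subset-L\ell+\cC,\qquad
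\{x:\|x\|\le L/2\}\subset-L\ell+\cC .
\end{equation}
Fix a unit vector $\ell'$ with $|\ell'-\ell|_2\le1/(4\sqrt d\,\wL)$. Since
$|x|_2\le2\sqrt d\,\wL\|x\|$, and $\|x\|=x\cdot\ell$ on $\cC$,
\begin{equation}\label{dual}
x\cdot\ell'\ge\|x\|/2\qquad\text{for all }x\in\cC .
\end{equation}

\subsection{A deterministic estimate}

An \emph{$n$-chain} is a sequence $y_1,\dots,y_n\in\Z^d$ such that, with
$y_0=0$,
\[
\sum_{i=1}^n\|y_i-y_{i-1}\|\le3nL\qquad\text{and}\qquad
\|y_k-y_i\|>L/2\quad\text{whenever }1\le i\le k-2 .
\]
Let $\Pi_n(\omega)$ be the maximum of $\rho(y_1)\cdots\rho(y_n)$ over all
$n$-chains.

\begin{lemma}\label{chain}
For every environment $\omega$ and every $M>L$,
\[
P_{0,\omega}[\wT^{\ell'}_{-M}<\infty]\le\sum_{n\ge M/L-1}2n\,\Pi_n(\omega).
\]
\end{lemma}

\begin{proof}
Let $V\subset\Z^d$ be finite and $u(y)=P_{y,\omega}[\wT^{\ell'}_{-M}<T_V]$. It
suffices to bound $u(0)$ and let $V\uparrow\Z^d$. The function $u$ vanishes off
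$V$, so it takes finitely many values. At every site $y$ with $y\cdot\ell'>-M$
it is subharmonic: $u(y)\le\sum_e\omega(y,e)u(y+e)$. For $x\in\R^d$ define
\[
U(x)=\max\{u(y):y\in(x+\cC)\cap\Z^d\},\qquad G(x)=U(x)-U(x+L\ell).
\]
As $\cC+\cC\subset\cC$, we have $U(x+w)\le U(x)$ for $w\in\cC$. In particular
$0\le G\le1$. Also $U(jL\ell)=0$ for large $j$, so
\begin{equation}\label{tele}
u(0)\le U(0)=\sum_{j\ge0}G(jL\ell).
\end{equation}

\emph{One step.} Suppose that $x\cdot\ell'>L-M$. Choose $y\in x+\cC$ with
$u(y)=U(x)$, and put $x'=y-L\ell$. We claim that
\begin{equation}\label{step}
G(x)\le\rho(y)\,G(x')\qquad\text{and}\qquad U(x')=U(x)+G(x').
\end{equation}
First, $U(y)=u(y)=U(x)$. This gives the second assertion. Together with
$U(y+L\ell)\le U(x+L\ell)$ it also gives $G(x)\le G(y)$. Next,
$y+B\subset x-L\ell+\cC$ by \eqref{incl}, so $u$ is subharmonic on $y+B$ by
\eqref{dual}. Stopping the walk when it leaves $y+B$ and using \eqref{incl}, we
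get
\[
U(y)=u(y)\le p(y)\,U(y+L\ell)+q(y)\,U(y-L\ell).
\]
This rearranges to $p(y)G(y)\le q(y)G(x')$, and \eqref{step} follows.

\emph{Iteration.} Take $j\ge0$ with $G(jL\ell)>0$ and let $x_0=jL\ell$. As long
as $x_{i-1}\cdot\ell'>L-M$, apply the step to $x_{i-1}$ to obtain $y_i$ and
$x_i=y_i-L\ell$. By \eqref{step}, every $G(x_i)$ is positive and
$U(x_0)<U(x_1)<\cdots$. Since $U$ takes finitely many values, the procedure
stops at some $n\ge1$ with $x_n\cdot\ell'\le L-M$, and
\begin{equation}\label{prod}
G(jL\ell)\le\rho(y_1)\cdots\rho(y_n).
\end{equation}

\emph{The points form a chain.} Put $w_i=y_i-x_{i-1}\in\cC$. Then
$x_n+nL\ell=jL\ell+\sum_iw_i$, so \eqref{dual} gives
\[
\frac12\Big(jL+\sum_{i=1}^n\|w_i\|\Big)\le nL+L-M<nL .
\]
Therefore $n\ge M/L-1$ and $j<2n$. Moreover $y_1=jL\ell+w_1$ and
$y_i-y_{i-1}=w_i-L\ell$ for $i\ge2$, so $\sum_i\|y_i-y_{i-1}\|\le3nL$. If
$k\ge i+2$, then $u(y_k)=U(x_{k-1})>U(x_i)$. Hence $y_k\notin y_i-L\ell+\cC$,
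and $\|y_k-y_i\|>L/2$ by \eqref{incl}.

Thus \eqref{prod} bounds each nonzero term of \eqref{tele} by some $\Pi_n$ with
$n\ge M/L-1$, and each $n$ is used for at most $2n$ values of $j$.
\end{proof}

\subsection{A Peierls estimate}

\begin{lemma}\label{peierls}
For suitable $c_1$ and $c_2$, the hypotheses of Proposition \ref{criterion}
imply that
\[
\PP[\Pi_n>e^{-n}]\le2^{-k_n}\quad\text{for all }n\ge1,\qquad\text{where }
k_n=\Big\lceil\frac{n}{2\cdot21^d\lambda L}\Big\rceil .
\]
\end{lemma}

\begin{proof}
Call $y$ \emph{bad} if $\rho(y)>e^{-2}$. A bad site has $q(y)>1/9$, so
$\PP[y\text{ is bad}]\le9\,\EE[q]$. By \eqref{ell}, the product along an
$n$-chain with $m$ bad points is at most $e^{m\lambda L-2n}$.

If $\Pi_n>e^{-n}$, some $n$-chain therefore has more than $n/(\lambda L)$ bad
points. At least half of them have indices of the same parity, and these are
more than $L/2$ apart in the norm $\|\cdot\|$. By comparing volumes, a ball of
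radius $5L$ contains at most $21^d$ of them. So we can greedily select $k=k_n$
bad points that are more than $5L$ apart. List them as $z_1,\dots,z_k$ in the
order of the chain. With $z_0=0$, the triangle inequality gives
\begin{equation}\label{skeleton}
\sum_{i=1}^k\|z_i-z_{i-1}\|\le3nL\le ks,\qquad
\text{where }s=6\cdot21^d\lambda L^2 .
\end{equation}

A ball of radius $t\ge1$ contains at most $c(d)\,t^d\wL^{d-1}$ lattice points.
The number of sequences satisfying \eqref{skeleton} is thus at most
\[
\sum_{z_1,\dots,z_k\in\Z^d}\exp\Big(k-\frac1s\sum_{i=1}^k\|z_i-z_{i-1}\|\Big)
=\Big(e\sum_{z\in\Z^d}e^{-\|z\|/s}\Big)^k
\le\big(c'(d)\ln^d(1/\kappa)\,L^{2d}\wL^{d-1}\big)^k .
\]

Fix such a sequence with points more than $5L$ apart. Since
$B\subset\{\|x\|\le2L\}$ and $|x|_1\ge\|x\|$, the boxes $z_i+B$ are at mutual
$\ell^1$-distance at least $L$. As $|B|\le c(d)L^{4d}$, we can choose
$c_2\ge\max\{r,3+\sqrt d\}$ so that \eqref{product} applies with $t=L$ whenever
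$L\ge c_2$. The probability that all the $z_i$ are bad is then at most
$(18\,\EE[q])^k$. With $c_1=36\,c'(d)$, a union bound and \eqref{seed} finish
the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Apply Lemma \ref{chain} on the event that $\Pi_n\le e^{-n}$ for all
$n\ge M/L-1$, and Lemma \ref{peierls} to its complement. This gives
\[
P_0[\wT^{\ell'}_{-M}<\infty]\le\sum_{n\ge M/L-1}\big(2ne^{-n}+2^{-k_n}\big),
\]
which decays exponentially in $M$.
\end{proof}

\section{The polynomial condition and proof of Theorem \ref{main1}}
\label{secmain}

The implications
$(T)|\ell\Rightarrow(T')|\ell\Rightarrow(T^\gamma)|\ell\Rightarrow(P^*_J)|\ell$
follow from the definitions. Three remain.

\smallskip
\emph{$(P^*_J)|\ell$ implies $(T)|\ell$.} Choose $\alpha$ so small that
$\mathcal D_\alpha$ lies in the neighborhood given by $(P^*_J)|\ell$, and let
$\wL=3L/\alpha$. Lemma \ref{slab} and the case $b=1/10$ of the hypothesis give
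$\EE[q]=o(L^{-J})$. Since $\wL^{d-1}L^{2d}=O(L^{3d-1})$, condition \eqref{seed}
holds for large $L$, and Proposition \ref{criterion} applies.

\smallskip
\emph{$(EC)|\ell$ implies $(T)|\ell$.} We have $q\le q^a\le\rho^a$ and
$4(d-1)+1\ge2d$. So the box in Definition \ref{defEC} satisfies \eqref{seed},
and Proposition \ref{criterion} applies again.

\smallskip
\emph{$(T)|\ell$ implies $(EC)|\ell$.} For small $\alpha$ and $\wL=3L/\alpha$,
Lemma \ref{slab} gives $c>0$ such that $\EE[q]\le e^{-cL}$ for large $L$. On
$\{q\le1/2\}$ we have $\rho\le2q$, and elsewhere we use \eqref{ell}. By the
inequalities of Jensen and Markov,
\[
\EE[\rho^a]\le(2\,\EE[q])^a+2e^{a\lambda L}\,\EE[q].
\]
For $a=\min\{1,c/(2\lambda)\}$ the right side decays exponentially in $L$. Hence
$(EC)|\ell$ holds, whatever the values of $C'$ and $C''$. This proves Theorem
\ref{main1}. \qed

\section{Regeneration times and proof of Theorem \ref{main2}}\label{secclt}

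In this section $c$ denotes positive constants that may change from line to
line, and estimates involving $M$ are meant for large $M$. By Theorem
\ref{main1} we have $(EC)|\ell$, so Proposition \ref{criterion} applies. In view
of \eqref{h}, there is $\alpha\in(0,1/(2\sqrt d))$ such that
\begin{equation}\label{conf}
P_0\big[\inf\nolimits_nh_{2\alpha}(X_n)\le-M\big]\le e^{-cM}.
\end{equation}
The set $\{x:x\cdot\ell\le M,\ h_{2\alpha}(x)\ge-M\}$ contains $0$ and has
diameter $O(M)$. Since the walk leaves every finite set,
$\sup_nX_n\cdot\ell=\infty$ almost surely.

We also need a bound on the time lost in traps. Its proof is postponed to
Section \ref{sectrap}.

\begin{lemma}\label{trap}
Let $\Lambda_M=\{x\in\Z^d:|x|_1\le M\}$. For every $\delta>0$ there is
$c_\delta>0$ such that $P_0[T_{\Lambda_M}>e^{\delta M}]\le e^{-c_\delta M^2}$
for large $M$.
\end{lemma}

\subsection{Approximate renewal structure}

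Let $\cK=\{x\in\Z^d:h_\alpha(x)\ge0\}$, and let $D'$ be the exit time from
$X_0+\cK$. Fix a lattice unit vector $\ee$ with $\ee\cdot\ell\ge1/\sqrt d$, so
that $h_\alpha(\ee)>0$. The function $h_\alpha$ is superadditive and dominates
$h_{2\alpha}$. Thus $\cK+\cK\subset\cK$, and by \eqref{conf} a walk started at a
point $x$ with $h_\alpha(x)\ge M$ leaves $\cK$ with $P_x$-probability at most
$e^{-cM}$. It follows that
\begin{equation}\label{Dprime}
P_0[D'=\infty]>0\qquad\text{and}\qquad P_0[T^\ell_M<D'<\infty]\le e^{-cM}.
\end{equation}
For the first bound, use ellipticity to begin with many steps $\ee$. For the
second, discard the event in \eqref{conf} with $M/2$ in place of $M$. The point
$x=X_{T^\ell_M}$ then takes one of $O(M^d)$ values, each with
$h_\alpha(x)=(x\cdot\ell+h_{2\alpha}(x))/2\ge M/4$. Apply the quenched Markov
property and sum over $x$.

Following \cite{CZ04}, we generate the walk in a way that leaves its law
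unchanged. With probability $\kappa$ a step is \emph{forced} and equals $\ee$.
Otherwise it is \emph{free} and has law
$(\omega(x,\cdot)-\kappa1_{\{\ee\}})/(1-\kappa)$, where $x$ is the current site.
In the second case we say that $x$ is \emph{revealed}. Let $\xi_n$ record the
$n$-th step, its type and, if it is free, the vector $\omega_x$. Put
$\mathcal F_n=\sigma(\xi_1,\dots,\xi_n)$. The quenched probability of a sequence
of steps and types depends only on the revealed sites. Hence, given
$\mathcal F_n$, the environment has law $\PP$ conditioned on the revealed
values. The same is true at stopping times.

If $x\in\cK$ and $y\cdot\ell\le-t$, then $|x-y|_1\ge x\cdot\ell+t$. The sum of
$e^{-g|x-y|_1}$ over all such pairs is therefore $O(e^{-gt/2})$. Fix an integer
$N\ge r\sqrt d$ so large that
\begin{equation}\label{N}
C\sum_{x\in\cK}\ \sum_{y\cdot\ell\le-jN/\sqrt d}e^{-g|x-y|_1}\le10^{-j-1}
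\qquad\text{for all }j\ge1 .
\end{equation}
Call a time $n\ge N$ a \emph{candidate} if
$X_{n-N}\cdot\ell=\max_{m\le n-N}X_m\cdot\ell$ and the $N$ steps leading to
$X_n$ are forced. At a candidate, all revealed sites lie at least $N/\sqrt d$
behind $X_n$ in direction $\ell$. Lemma \ref{mix} and \eqref{N} then give the
following comparison.
\begin{itemize}
\item[$(*)$] If a stopping time $S$ is a candidate, then the conditional law
given $\mathcal F_S$ of $(\xi_{S+n})_{n\ge1}$, up to the exit from $X_S+\cK$, is
within a factor $2$ of the $P_0$-law of $(\xi_n)_{n\le D'}$.
\end{itemize}
Let $\sigma_1$ be the first candidate $n$ such that $X_m\in X_n+\cK$ for all
$m\ge n$.

\begin{lemma}\label{moments}
All moments of $\sigma_1$ under $P_0$ are finite.
\end{lemma}

\begin{proof}
Put $R_0=0$. If $R_{k-1}<\infty$, let $S_k$ be the first candidate
$n\ge R_{k-1}+N$, and let $R_k$ be the first later time at which the walk is
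outside $X_{S_k}+\cK$. Let $Z_k=\sup_{n\le R_k}X_n\cdot\ell$.

Condition on $\mathcal F_{R_{k-1}}$. The hitting times of the levels
$Z_{k-1}+i(N+1)$, $i\ge1$, are finite and at least $N$ apart. Each is followed
by $N$ forced steps with probability $\kappa^N$, independently of the past. So
$X_{S_k}\cdot\ell-Z_{k-1}$ has an exponential tail, uniformly in the past. Next
condition on $\mathcal F_{S_k}$. By $(*)$ and \eqref{Dprime}, the event
$\{R_k=\infty\}$ has probability at least $c$, and the event
$\{R_k<\infty,\ Z_k-X_{S_k}\cdot\ell>M+1\}$ has probability at most $2e^{-cM}$.
Hence there are constants $s>0$ and $\beta<1$ such that, on
$\{R_{k-1}<\infty\}$,
\[
E_0\big[e^{s(X_{S_k}\cdot\ell-Z_{k-1})}\mid\mathcal F_{R_{k-1}}\big]\le2,\qquad
E_0\big[e^{s(Z_k-Z_{k-1})};R_k<\infty\mid\mathcal F_{R_{k-1}}\big]\le\beta .
\]
So almost surely there is a first $k$ with $R_k=\infty$, and then
$\sigma_1\le S_k$. At every candidate, $X_n\cdot\ell$ equals its running
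maximum. Therefore
$E_0[e^{sX_{\sigma_1}\cdot\ell}]\le\sum_{k\ge1}2\beta^{k-1}<\infty$, and with
\eqref{conf} we get $P_0[T_{\Lambda_M}\le\sigma_1]\le e^{-cM}$. By Lemma
\ref{trap},
\[
P_0[\sigma_1>e^{\delta M}]\le e^{-cM}+e^{-c_\delta M^2}.
\]
As $c$ does not depend on $\delta$, the lemma follows.
\end{proof}

\subsection{Exact renewal structure}

Let $Q=P_0[\,\cdot\mid D'=\infty]$.

\begin{proposition}\label{renewal}
On an enlarged probability space there is a random time $\tau\ge\sigma_1$ such
that, under $P_0$ and under $Q$, the sequence $(\xi_{\tau+n})_{n\ge1}$ has law
$Q$ and is independent of $(\xi_n)_{n\le\tau}$. Moreover $X_\tau\cdot\ell>0$,
$E_0[\tau^2]<\infty$, and $P_0[\tau=\sigma_1\mid(\xi_n)_{n\ge1}]\ge1/4$.
\end{proposition}

\begin{proof}
With $\theta$ the time shift, put $\sigma_0=0$ and
$\sigma_{k+1}=\sigma_k+\sigma_1\circ\theta_{\sigma_k}$. Define the \emph{blocks}
$Y_k=(\xi_n)_{\sigma_{k-1}<n\le\sigma_k}$, and let
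$\mathcal G_k=\sigma(Y_1,\dots,Y_k)$.

A finite list $\mathbf y$ of blocks determines a law $Q_{\mathbf y}$ as follows.
Concatenate the blocks into a path ending at $0$, and condition $\PP$ on the
values that this path reveals. Run the walk from $0$ in the resulting
environment, and condition the annealed law on $D'=\infty$. The empty list gives
$Q$.

On the event that the walk stays in $X_n+\cK$ after time $n$, the variables
$\xi_1,\dots,\xi_n$ determine which of the times up to $n$ are among the
$\sigma_k$, because $\cK+\cK\subset\cK$. So for $k\ge1$ the conditional law of
$(\xi_{\sigma_k+n})_{n\ge1}$ given $\mathcal G_k$ is $Q_{Y_1,\dots,Y_k}$. This
holds under $P_0$, and also under $Q$ since $\{D'=\infty\}\in\mathcal G_1$.

For $1\le i\le k$, the sites revealed in $Y_1,\dots,Y_i$ are not revealed in
later blocks, and they lie at least $(k-i+1)N/\sqrt d$ behind $X_{\sigma_k}$.
Apply Lemma \ref{mix} and \eqref{N} to the numerator and the denominator of the
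conditional probability. Almost surely,
\begin{equation}\label{memory}
\Big|\ln\frac{dQ_{Y_{i+1},\dots,Y_k}}{dQ_{Y_1,\dots,Y_k}}\Big|
\le2\cdot10^{-(k-i)-2}.
\end{equation}
The case $i=k$ and Lemma \ref{moments} show inductively that all $\sigma_k$ are
finite, with $E_0[\sigma_k^2]=O(k^2)$.

Let $\phi_{i,k}$ be the density of the law of the first block under
$Q_{Y_{i+1},\dots,Y_k}$ with respect to its law under $Q_{Y_1,\dots,Y_k}$,
evaluated at $Y_{k+1}$. Put $f_{i,i}=1$ and
$f_{i,k}=\phi_{i,i}\cdots\phi_{i,k-1}$ for $k>i$. Then $f_{i,k}$ is
$\mathcal G_k$-measurable, and \eqref{memory} gives
\[
1/2\le f_{i,k}\le2,\qquad |f_{i,k}-f_{i,k-1}|\le10^{-(k-i)} .
\]
By the chain rule, weighting by $f_{i,k}$ turns the conditional law of
$(Y_{i+1},\dots,Y_k)$ given $\mathcal G_i$ into the $Q$-law of the first $k-i$
blocks. So $f_i=\lim_kf_{i,k}$ satisfies, for bounded measurable $\Phi$,
\begin{equation}\label{tilt}
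E_0[f_i\,\Phi(Y_{i+1},Y_{i+2},\dots)\mid\mathcal G_i]=E_Q[\Phi(Y_1,Y_2,\dots)].
\end{equation}

Define $\mathcal G_k$-measurable weights recursively by
\[
a_k=2^{-k}-\sum_{1\le i<k}a_i(f_{i,k}-f_{i,k-1}),\qquad\text{so that}\qquad
\sum_{i=1}^ka_if_{i,k}=1-2^{-k}.
\]
By induction $|a_k-2^{-k}|\le\sum_{j\ge1}2^{1-k+j}10^{-j}=2^{-k-1}$. Hence
$0<a_k\le2^{1-k}$, and $\sum_ia_if_i=1$ by dominated convergence. Given the
blocks, choose an index $K$ equal to $i$ with probability $a_if_i$, and set
$\tau=\sigma_K$. For bounded $\mathcal G_i$-measurable $\Psi$, \eqref{tilt}
yields
\[
E_0[\Psi\,1_{\{K=i\}}\,\Phi(Y_{i+1},Y_{i+2},\dots)]=E_0[\Psi a_i]\,E_Q[\Phi].
\]
This is the renewal property under $P_0$. Including $1_{\{D'=\infty\}}$ in
$\Psi$ gives it under $Q$. Finally, $X_\tau\cdot\ell\ge N/\sqrt d$,
$E_0[\tau^2]\le\sum_i2^{2-i}E_0[\sigma_i^2]<\infty$, and $a_1f_1\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
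Iterating Proposition \ref{renewal} gives times $\tau_1<\tau_2<\cdots$ that cut
the walk into independent pieces. All pieces but the first are distributed as
$(X_n)_{n\le\tau}$ under $Q$. Put
\[
v=\frac{E_Q[X_\tau]}{E_Q[\tau]},\qquad
\mathcal R=\frac{E_Q[(X_\tau-\tau v)(X_\tau-\tau v)^{\mathsf T}]}{E_Q[\tau]} .
\]
Then $v\cdot\ell>0$. The rest is the usual argument (see \cite{Sz00}). Donsker's
theorem applies to $X_{\tau_k}-\tau_kv$. Almost surely $\tau_k/k\to E_Q[\tau]$
and $\max_{k\le n}(\tau_{k+1}-\tau_k)=o(\sqrt n)$. A time change therefore gives
the stated convergence, with covariance $\mathcal R$.

Suppose that $w\cdot\mathcal Rw=0$. Then $w\cdot(X_\tau-\tau v)=0$, $Q$-almost
surely. By the last assertion of Proposition \ref{renewal}, the same holds with
$\sigma_1$ in place of $\tau$. For a lattice unit vector $\ee'$, consider the
path made of $m$ free steps $\ee$, one free step $\ee'$, another $m$ free steps
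$\ee$, and $N$ forced steps. For large $m$ it stays in $\cK$ and ends at its
first candidate. By ellipticity and $(*)$, it is the path up to $\sigma_1$ with
positive $Q$-probability. Comparing $\ee'$ with $-\ee'$ gives $w\cdot\ee'=0$.
Hence $w=0$.
\end{proof}

\subsection{Proof of the trap estimate}\label{sectrap}

\begin{proof}[Proof of Lemma \ref{trap}]
Let $\delta\in(0,1)$ and let $M$ be an integer. It suffices to prove the bound
with $\kappa^{-10\delta M}$ in place of $e^{\delta M}$.

The function $\psi(x,y)=-\ln P_{x,\omega}[X\text{ visits }y]$ satisfies the
triangle inequality and $0\le\psi(x,y)\le\ln(1/\kappa)|x-y|_1$, so it is
Lipschitz. By Kingman's subadditive ergodic theorem, $\psi(0,nz)/n$ converges
almost surely for each $z\in\Z^d$. The limit $\mu(z)$ is shift invariant by the
Lipschitz bound, hence deterministic. The walk has infinite range, so
$\sum_ye^{-\psi(0,y)}=\infty$. For a typical $\omega$ we can thus choose
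$y_k\to\infty$ with $\psi(0,y_k)=o(|y_k|_1)$ and with convergent directions.
Every $z\ne0$ whose direction is close enough to the limiting one has
$\mu(z)<\delta|z|_1$. Fix such a $z$.

Call $x$ \emph{slow} if
$P_{x,\omega}[X\text{ visits }x+z\text{ within }t\text{ steps}]<e^{-\delta|z|_1}$,
and let $\varepsilon$ be the probability of this event. Replacing $z$ by a large
multiple and then taking $t\ge|z|_1$ large, we arrange that
$(2\varepsilon)^\delta\le1/4$. Slowness of $x$ depends only on the sites within
distance $t$ of $x$. As $d\ge2$, we can choose an integer $s$ and a vector
$z'\in\Z^d$ orthogonal to $z$, both so large that $|z'|_2>t$ and that
\eqref{product} applies to the slowness of distinct points of $s\Z z+\Z z'$.

Let $m$ be the least multiple of $s$ with $m|z|_1\ge3M$, and let
$m'=\lfloor\delta M/|z'|_1\rfloor$. Consider the grid
$\{iz+jz':0\le i<m,\ 1\le j\le m'\}$, split into $s$ classes according to $i$
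modulo $s$. By \eqref{product} and a union bound over the subsets of each class,
the probability that more than a fraction $\delta$ of the grid is slow is at
most
\[
s\big(2(2\varepsilon)^\delta\big)^{mm'/s}\le s\,2^{-mm'/s}\le e^{-c_\delta M^2}.
\]
Otherwise some row $j$ has at most $\delta m$ slow points. Let the walk follow a
shortest path from $0$ to $jz'$, and then visit $z+jz',\dots,mz+jz'$ in turn,
using at most $t$ steps for each. Since $m|z|_1\le4M$ for large $M$, this has
quenched probability at least
\[
\kappa^{\delta M}e^{-\delta m|z|_1}\kappa^{\delta m|z|_1}\ge\kappa^{9\delta M}.
\]
Such a path does not return to $0$, because $|z'|_2>t$, and it ends at
$\ell^1$-distance more than $2M$ from $0$.

Now use stationarity and a union bound over $\Lambda_M$, decreasing $c_\delta$
if necessary. Outside a set of environments of probability $e^{-c_\delta M^2}$,
the walk from any $x\in\Lambda_M$ leaves $\Lambda_M$ before returning to $x$
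with probability at least $\kappa^{9\delta M}$. Summing the expected numbers of
visits gives
$\max_xE_{x,\omega}[T_{\Lambda_M}]\le\Theta:=|\Lambda_M|\kappa^{-9\delta M}$. By
Markov's inequality and the Markov property,
$P_{0,\omega}[T_{\Lambda_M}>M^2\lceil2\Theta\rceil]\le2^{-M^2}$. As
$M^2\lceil2\Theta\rceil\le\kappa^{-10\delta M}$ for large $M$, the proof is
complete.
\end{proof}

\end{document}
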